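# Response solutions near a degenerate equilibrium: a proof with one disc

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng, de la Llave and Wang proved that $\dot x=x^l+h(\omega t,x)+\varepsilon f(\omega t,x)$ has a locally unique response solution, as regular as the forcing, if $f(\cdot,0)$ has nonzero mean and small oscillation. We give a one-page proof that works directly with the scalar differential equation. After rescaling, the flow shrinks distances in a fixed disc of the complex plane, and the response solution is the limit of solutions started in the remote past. The proof does not need the smallness hypothesis, and it gives uniqueness among all solutions that stay in the disc.

## 1. Statement and background

Consider
$$
\dot x=x^l+h(\omega t,x)+\varepsilon f(\omega t,x), \tag{1}
$$
where $l\ge2$ is an integer, $\varepsilon$ is real, and $\omega\in\mathbb R^d$ satisfies $k\cdot\omega\ne0$ for all $k\in\mathbb Z^d\setminus\{0\}$. A *response solution* is a solution $x(t)=X(\omega t)$ with $X$ continuous on $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$.

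Throughout, $c$ is the mean of $f(\cdot,0)$ over $\mathbb T^d$, and we assume that $c$ is real and nonzero. As in [CLW], put
$$
\mathbb T^d_\rho=\{\theta\in\mathbb C^d/2\pi\mathbb Z^d:\ |\operatorname{Im}\theta_j|\le\rho\ \text{ for all } j\},
$$
and let $H^{\rho,m}$, for $m\in\mathbb N$, be the space defined by the norm
$$
\|\phi\|_{\rho,m}^2=\sum_{k\in\mathbb Z^d}|\hat\phi_k|^2e^{2\rho|k|}(1+|k|^2)^m,\qquad |k|=\sum_j|k_j|.
$$
Let $B\subset\mathbb C$ be an open disc centred at $0$.

**Theorem 1.** *Let $\rho>0$, let $f,h$ be analytic on $\mathbb T^d_\rho\times B$, and suppose that $\partial_x^jh(\theta,0)=0$ for $0\le j\le l$. There is $\varepsilon_0>0$ with the following property. If $0<|\varepsilon|<\varepsilon_0$ and $a$ is a real root of $a^l+\varepsilon c=0$, then (1) has exactly one solution $x:\mathbb R\to\mathbb C$ such that*
$$
|x(t)-a|\le \frac{|a|}{3l}\qquad\text{for all }t\in\mathbb R. \tag{2}
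$$
*It is a response solution $X(\omega t)$, with $|X-a|\le |a|/(6l)$ and $X\in H^{\rho,m}$ for every $m$. It is real if $f,h$ are real for real arguments.*

*For $\varepsilon=0$, the only response solution of sufficiently small supremum norm is $0$.*

This contains the main theorem of Cheng, de la Llave and Wang [CLW, Theorem 8]. That theorem assumes in addition that $\|f(\cdot,0)-c\|_{\rho,m}$ is small compared with $|c|$, for some $m>d$. It gives a locally unique response solution in $H^{\rho,m}$ for all small $\varepsilon$ if $l$ is odd, and for all small $\varepsilon$ with $\varepsilon c<0$ if $l$ is even. These are exactly the cases in which a real root $a$ exists.

To recover local uniqueness in $H^{\rho,m}$, note that $\sup_{\mathbb T^d}|\phi|\le C\|\phi\|_{\rho,m}$ by Cauchy–Schwarz. A response solution within distance $|a|/(6lC)$ of $X$ therefore satisfies (2), and so equals $X$. This radius has order $|\varepsilon|^{1/l}$, as in [CLW].

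The strip $\mathbb T^d_\rho$ is closed, so "analytic" means holomorphic in a neighbourhood. Section 3 treats data that are holomorphic only in the open strip and have Sobolev boundary values, so that both readings of the hypothesis in [CLW] are covered. It also proves their finitely differentiable theorem [CLW, Theorem 12]. Theorem 1 does not depend on Section 3. We do not discuss the further problems in [CLW, §§5–8].

### Previous proofs

Equation (1) was studied by KAM methods by Xu and Jiang [XJ] and by W. Si and J. Si [SS]. The simplest previous proof known to me of the full statement is that of [CLW]. It has four ingredients:

1. inversion of $\omega\cdot\partial_\theta-la^{l-1}$ on $H^{\rho,m}$;
2. the Banach algebra property of $H^{\rho,m}$;
3. estimates for composition operators on $H^{\rho,m}$, based on the Moser–Nirenberg inequalities;
4. Lipschitz and self-mapping estimates for a nonlinear operator on a ball of $H^{\rho,m}$.

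There is also the classical averaging theorem ([BM], [H, Chapter V, Theorem 3.1]). After $x$ is scaled by $|\varepsilon|^{1/l}$, it gives a response solution without the smallness hypothesis. Its proof uses a near-identity change of variables, an exponential dichotomy, and a fixed point in a space of almost periodic functions. Its statement gives no regularity of $X$ on a strip. Xing, Li and Ji [XLJ, §2.2] combine this scaling with KAM theory to treat non-hyperbolic systems, for Diophantine $\omega$ and a Cantor set of $\varepsilon$.

### What is new

The contribution is the proof in Section 2, which uses neither ingredients 1–4 nor the averaging theorem. Existence, uniqueness and analyticity on the whole strip all follow from one pointwise inequality, (4) below. The only background needed is the local theory of ordinary differential equations, including dependence on parameters, and basic facts about holomorphic functions.

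The result is also stronger than that of [CLW]. The smallness hypothesis is removed, uniqueness holds among all solutions in an explicit disc, and $C^m$ data give a $C^m$ solution for every $m\ge1$.

The individual ideas are classical. Convergence of solutions under a negative definite Jacobian is due to Demidovich; see [PPWN]. Limits from the remote past are a standard way to construct invariant graphs; see [S]. The approximate primitive in Step 2 is Bogoliubov's averaging device [BM]. The leading term $a$ is the one used in [CLW].

## 2. Proof of Theorem 1

By compactness, $f$ and $h$ are holomorphic near $\overline\Theta\times\{0\}$, where $\Theta$ is the interior of $\mathbb T^d_{\rho'}$ for some $\rho'>\rho$. Taylor expansion in $x$ and Fourier expansion in $\theta$ give the two facts we need:

- **(F1)** $h(\theta,0)=0$, and $f_x=O(1)$, $h_x=o(|x|^{l-1})$ as $x\to0$, uniformly on $\Theta$.
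- **(F2)** $f(\cdot,0)$ is a uniform limit on $\Theta$ of trigonometric polynomials.

Let $\varepsilon\neq0$, and put
$$
r=\frac1{3l},\qquad D=\{u\in\mathbb C:|u-1|\le r\},\qquad q=\frac{f(\cdot,0)}c-1 .
$$
Below, $o(1)$ refers to $a\to0$ and is uniform on $\Theta\times D$.

**Step 1. The flow shrinks distances in $D$.** Substitute $x=au$ and $s=-a^{l-1}t$, and put $\nu=-a^{1-l}\omega$. Then (1) becomes the case $\theta=0$ of
$$
\frac{du}{ds}=G(\theta+\nu s,u),\qquad
G(\theta,u)=-u^l+\frac{f(\theta,au)}{c}-\frac{h(\theta,au)}{a^l}, \tag{3}
$$
and (2) says that $u$ stays in $D$. We study (3) for all $\theta\in\Theta$. Since $\nu$ is real, $\theta+\nu s$ never leaves $\Theta$.

By (F1),
$$
G=1-u^l+q(\theta)+o(1),\qquad G_u=-lu^{l-1}+o(1).
$$
On $D$ we have $|u^{l-1}-1|\le(1+r)^{l-1}-1<e^{1/3}-1<2/5$, so $\operatorname{Re}(lu^{l-1})>6/5$. Hence, for small $a$,
$$
\sup_{\Theta\times D}\operatorname{Re}G_u<-1. \tag{4}
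$$

Suppose that $u$ solves (3), that $v$ solves it up to an error $E=G(\theta+\nu s,v)-v'$, and that both lie in $D$. Then $z=u-v$ satisfies $z'=bz+E$, where $b$ is the average of $G_u$ over the segment from $v$ to $u$. By (4),
$$
\tfrac12(|z|^2)'\le-|z|^2+|E|\,|z|. \tag{5}
$$
Taking $E=0$, we see that two solutions which lie in $D$ on $[s-T,s]$ satisfy
$$
|u(s)-v(s)|\le 2re^{-T}. \tag{6}
$$

**Step 2. Some solutions never leave $D$.** Since $q$ has mean zero, (F2) gives a trigonometric polynomial $Q$ of mean zero with $\sup_\Theta|q-Q|<r/4$. Fix $Q$, independently of $a$, and put
$$
Y(\theta)=1-a^{l-1}\sum_{k\ne0}\frac{\hat Q_k}{i\,k\cdot\omega}\,e^{ik\cdot\theta}.
$$
The sum is finite and $l\ge 2$, so $Y=1+o(1)$. Also $\nu\cdot\partial_\theta Y=Q$, so $G(\theta,Y)-\nu\cdot\partial_\theta Y=q-Q+o(1)$. Hence, for small $a$,
$$
\sup_\Theta|Y-1|<\frac r4,\qquad \sup_\Theta|G(\theta,Y)-\nu\cdot\partial_\theta Y|<\frac r4. \tag{7}
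$$
Choose $\varepsilon_0$ so that (4) and (7) hold.

For $T\ge0$, let $u_T(s,\theta)$ be the solution of (3) that equals $Y(\theta-\nu T)$ at $s=-T$. As long as $u_T\in D$, we may apply (5) to $z=u_T-Y(\theta+\nu s)$, with $|E|<r/4$. Initially $z=0$, and $|z|$ decreases whenever it exceeds $r/4$. Thus $|z|\le r/4$, and
$$
|u_T-1|\le r/2 .
$$
So $u_T$ never reaches $\partial D$, and it exists and obeys this bound for all $s\ge-T$.

**Step 3. Let $T\to\infty$.** The function $U_T(\theta)=u_T(0,\theta)$ is holomorphic on $\Theta$, by holomorphic dependence of solutions on parameters. By (6),
$$
|U_{T'}-U_T|\le2re^{-T}\qquad(T'\ge T).
$$
So $U_T$ converges uniformly on $\Theta$ to a holomorphic function $U$, with $|U-1|\le r/2$. Shifting time in (3) gives
$$
u_T(s,\theta)=U_{T+s}(\theta+\nu s). \tag{8}
$$
Hence $u_T(s,\theta)\to U(\theta+\nu s)$ locally uniformly in $s$, and the limit solves (3) on $\mathbb R$. By (6) with $T\to\infty$, it is the only solution that stays in $D$ for all time.

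Thus $X=aU$ gives the unique solution of (1) satisfying (2), and $|X-a|\le|a|/(6l)$. Since $X$ is bounded and holomorphic on $\Theta$, we have $|\hat X_k|\le Ce^{-\rho'|k|}$. As $\rho'>\rho$, this gives $X\in H^{\rho,m}$ for every $m$. If $f,h$ are real for real arguments, then $\overline{x(t)}$ also satisfies (1) and (2), so $x$ is real.

**The case $\varepsilon=0$.** Here $0$ is a solution, so any other solution $x$ never vanishes. If $x$ is so small that $|h(\omega t,x)|\le|x|^l/2$ for all $t$, then
$$
\operatorname{Re}\frac d{dt}x^{1-l}=(1-l)\operatorname{Re}\bigl(1+h/x^l\bigr)\le-\tfrac12 .
$$
Therefore $x(t)\to0$ as $t\to+\infty$. This is impossible for a nonzero response solution, because every set $\{\omega t:t\ge T\}$ is dense in $\mathbb T^d$. ∎

**Remark 1 (small oscillation).** Suppose that $\sup_{\mathbb T^d_\rho}|f(\cdot,0)-c|<|c|/(12l)$, as happens under the smallness hypothesis of [CLW]. Taking $\rho'$ close to $\rho$, we may then choose $Q=0$ and $Y=1$. In this case $\varepsilon_0$ does not depend on $\omega$, and Steps 1–3 work for every $\omega\in\mathbb R^d$, resonant or not.

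**Remark 2 (dependence on $\varepsilon$).** Keep $a,\nu,Y$ fixed and replace $\varepsilon\ne0$ in (1) by a nearby complex number $\varepsilon'$. This adds $(\varepsilon-\varepsilon')a^{-l}f(\theta,au)$ to $G$, so the strict inequalities (4) and (7) persist. The uniform limit in Step 3 is then holomorphic in $\varepsilon'$ as well. For real $\varepsilon'$ it is the solution of Theorem 1, by uniqueness. Hence $X(\theta)$ is analytic in $\varepsilon\ne0$ along each branch of $a$.

## 3. Data of limited regularity

The same construction loses no regularity when the data are less smooth.

**Theorem 2.** *Theorem 1 remains true with either of the following changes to the hypotheses on $f,h$ and to the regularity of $X$.*

**(a)** *Let $m\ge1$. Suppose that $f,h$ are real and $C^m$ near $\mathbb T^d\times\{0\}$, with $h(\theta,0)=0$ and $h_x=o(|x|^{l-1})$ uniformly in $\theta$. Consider real solutions only. Then $X\in C^m(\mathbb T^d)$.*

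**(b)** *Let $m>d$ and $\rho>0$. Suppose that $f,h$ are holomorphic in the interior of $\mathbb T^d_\rho\times B$, that $\partial_x^jh(\theta,0)=0$ for $0\le j\le l$, and that $f(\cdot,x)$ and $h(\cdot,x)$ are bounded in $H^{\rho,m}$ for $x$ near $0$. Then $X\in H^{\rho,m}$.*

Part (a) contains [CLW, Theorem 12], which obtains $X\in H^m$ from $C^{m+1}$ data, assuming $m>d/2$ and small oscillation. The bound assumed in (b) is also needed in [CLW]: it is their composition estimate (Lemma 5 there) for constant functions.

**Proof.** We verify (F1) and (F2) in each case below. Section 2 then gives everything except the regularity of $U$. For this we differentiate (3).

Let $1\le|\alpha|\le m$. By (8), $w=\partial_\theta^\alpha u_T$ solves
$$
w'=G_u(\theta+\nu s,u_T)\,w+R_{T+s}(\theta+\nu s).
$$
Here, by the chain rule, $R_T$ is a finite sum, of a form independent of $T$, of products
$$
(\partial_\theta^\beta\partial_u^jG)(\theta,U_T)\,\prod_{i=1}^j\partial^{\gamma_i}U_T,
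\qquad \beta+\sum_i\gamma_i=\alpha,\quad 0<|\gamma_i|<|\alpha|, \tag{9}
$$
with $j\ge 0$. Solving this linear equation gives
$$
\partial^\alpha U_T(\theta)=K_T(-T,\theta)\,\partial^\alpha Y(\theta-\nu T)+\int_{-T}^0K_T(s,\theta)\,R_{T+s}(\theta+\nu s)\,ds, \tag{10}
$$
where
$$
K_T(s,\theta)=\exp\int_s^0G_u\bigl(\theta+\nu\tau,u_T(\tau,\theta)\bigr)\,d\tau .
$$
By (4), $|K_T(s,\theta)|\le e^{s}$.

*Case (a).* Take $\Theta=\mathbb T^d$, $D=[1-r,1+r]$ and $Q$ real. Then (F1) is immediate, and (F2) is the Weierstrass approximation theorem. Each $U_T$ is $C^m$, by differentiable dependence on parameters.

We claim that, for $|\alpha|\le m$, the functions $\partial^\alpha U_T$ are uniformly bounded and converge uniformly as $T\to\infty$. For $\alpha=0$ this is Step 3. Suppose it holds for all orders below $|\alpha|$. Since $|\beta|+j\le m$ in (9), the functions $R_T$ are uniformly bounded and converge uniformly. For each fixed $s$, the functions $K_T(s,\cdot)$ also converge uniformly. Dominated convergence in (10), with majorant $Ce^s$, proves the claim for $\alpha$. Hence $U\in C^m$.

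*Case (b).* Take $\Theta$ to be the interior of $\mathbb T^d_\rho$. For $p=2,\infty$ put
$$
\|\phi\|_p=\sup_{y\in(-\rho,\rho)^d}\|\phi(\cdot+iy)\|_{L^p(\mathbb T^d)},
$$
using normalized measure. These norms are invariant under real translations. For holomorphic $\phi$,
$$
\|\phi\|_{\rho,m}\asymp\max_{|\alpha|\le m}\|\partial^\alpha\phi\|_2, \tag{11}
$$
$$
\max_{|\alpha|\le m/2}\|\partial^\alpha\phi\|_\infty\le\sum_k|\hat\phi_k|e^{\rho|k|}(1+|k|^2)^{m/4}\le C\|\phi\|_{\rho,m}. \tag{12}
$$
Indeed, (11) follows from Parseval's identity on letting $y$ tend to the $2^d$ corners of the cube. Inequality (12) is Cauchy–Schwarz, since $\sum_k(1+|k|^2)^{-m/2}<\infty$.

By (12), the Fourier series of $f(\cdot,0)$ converges uniformly on $\Theta$, which gives (F2). Also by (12), $f$ and $h$ are bounded for $x$ near $0$, so Cauchy's estimates in $x$ give (F1).

Fix a small $a$. Put $p(\alpha)=\infty$ if $|\alpha|\le m/2$, and $p(\alpha)=2$ otherwise. We show by induction on $|\alpha|\le m$ that $\|\partial^\alpha U_T\|_{p(\alpha)}$ is bounded in $T$. The case $\alpha=0$ is Step 2.

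Since $U_T$ takes values in $D$, Cauchy's formula gives
$$
|(\partial_\theta^\beta\partial_u^jG)(\theta,U_T(\theta))|\le C\oint_{|\zeta-1|=1}|\partial_\theta^\beta G(\theta,\zeta)|\,|d\zeta| .
$$
On this circle, $G(\cdot,\zeta)$ is bounded in $H^{\rho,m}$ by hypothesis. By (11) and (12), the first factor in (9) is therefore bounded in $\|\cdot\|_{p(\beta)}$. By induction, the other factors are bounded in $\|\cdot\|_{p(\gamma_i)}$.

The orders $|\beta|,|\gamma_1|,\dots,|\gamma_j|$ add up to $|\alpha|\le m$. So at most one of them exceeds $m/2$, and none does if $|\alpha|\le m/2$. Hence $R_T$ is bounded in $\|\cdot\|_{p(\alpha)}$. Minkowski's inequality in (10) now gives
$$
\|\partial^\alpha U_T\|_{p(\alpha)}\le\|\partial^\alpha Y\|_{p(\alpha)}+\sup_{T'\ge0}\|R_{T'}\|_{p(\alpha)},
$$
which completes the induction.

By (11), $U_T$ is bounded in $H^{\rho,m}$. Its Fourier coefficients converge to those of $U$, so $U\in H^{\rho,m}$ by Fatou's lemma. ∎
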